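\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fr}{fr}

\title{Nearly-Periodic Components in Digraphs\\ from Two Eigenvalues of the Rotated Laplacian}
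\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vadhan and Zhang showed that a digraph has $\Omega(k)$ disjoint components of $p$-periodicity ratio $O(\sqrt{\lambda_k\log k})$, where $\lambda_k$ is the $k$-th eigenvalue of its rotated Laplacian. We find all $k$ components, and improve the ratio using any later eigenvalue $\lambda_\ell$ that exceeds $\lambda_k$ by a sufficiently large constant factor. With $b=\log(2(\ell-k))$, the ratio is at most a constant times
\[
\min\left\{\frac{\lambda_k\sqrt b}{\sqrt{\lambda_\ell}}+b^{1/4}\sqrt{\lambda_k},\ \ \frac{p\,(\ell-k)\,\lambda_k}{\sqrt{\lambda_\ell}}\right\}.
\]
The indices enter only through $\ell-k$. We give matching examples when $\lambda_\ell/\lambda_k\le\sqrt b$, and show that the factor $p(\ell-k)$ is optimal. For $p=1$ the bounds strengthen the higher-order Cheeger inequality of Li and the improved Cheeger inequality of Kwok, Lau, Lee, Oveis Gharan and Trevisan. The main step shows that a spectral gap confines tensor powers of the spectral embedding to a space of small dimension, and that this forces a small sparse cut.
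\end{abstract}

\section{Introduction}

Small Laplacian eigenvalues point to sparse cuts. For an undirected graph with normalized Laplacian eigenvalues $\lambda_1\le\dots\le\lambda_n$, let $\phi_k$ be the least possible maximum conductance of $k$ disjoint nonempty sets. Lee, Oveis Gharan and Trevisan \cite{LOT} proved $\phi_k=O(k^2\sqrt{\lambda_k})$. They, and Louis, Raghavendra, Tetali and Vempala \cite{LRTV}, also found $\Omega(k)$ sets of conductance $O(\sqrt{\lambda_k\log k})$. Recently Li \cite{Li} obtained this bound for exactly $k$ sets, which is optimal if only $\lambda_k$ is known.

A second eigenvalue gives more information. If $\lambda_{4k}\ge C(\log k)^2\lambda_{2k}$, then $\phi_k=O(\sqrt{\lambda_{2k}})$ \cite{LOT}. Kwok, Lau, Lee, Oveis Gharan and Trevisan \cite{KLLOT} proved $\phi_k=O(\ell k^6\lambda_k/\sqrt{\lambda_\ell})$ for $\ell>k$, and Liu \cite{Liu} proved the analogue for nearly bipartite components.

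We study these questions for periodicity. Let $G=(V,E)$ be a digraph on $n$ vertices with edge weights $w$. Let $d_v>0$ be the in-degree plus the out-degree of $v$, and $\vol S=\sum_{v\in S}d_v$. Fix an integer $p\ge1$ and put $z=e^{2\pi i/p}$. The \emph{rotated Laplacian} is $L_z=I-D^{-1/2}(zA+\bar zA^*)D^{-1/2}$, where $A$ is the adjacency matrix and $D=\operatorname{diag}(d_v)$. From now on $0\le\lambda_1\le\dots\le\lambda_n\le2$ denote its eigenvalues.

\begin{definition}[\cite{VZ}]
A \emph{labeling} is a nonzero $y\in\{0,1,z,\dots,z^{p-1}\}^V$. Its \emph{$p$-periodicity ratio} is
\[
\cP_p(y)=\frac{\sum_{u\to v}w(u,v)\,|y_u-zy_v|}{\sum_vd_v|y_v|}.
\]
We write $\cP_{p,k}(G)$ for the minimum of $\max_i\cP_p(y_i)$ over $k$ labelings with disjoint supports.
\end{definition}

The case $p=1$ is conductance, and $p=2$ is Trevisan's bipartiteness ratio \cite{Tre}. Lange, Liu, Peyerimhoff and Post \cite{LLPP} proved $\lambda_k/2\le\cP_{p,k}(G)\le O(k^3\sqrt{\lambda_k})$. Our starting point is the following result.

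\begin{theorem}[Vadhan and Zhang \cite{VZ}]
For an absolute constant $0<c<1$ and all $k\ge2$, we have $\cP_{p,\lceil ck\rceil}(G)=O(\sqrt{\lambda_k\log k})$. The labelings can be found in randomized polynomial time.
\end{theorem}

\subsection{Finding $k$ periodic components with the help of a later eigenvalue}

All implied constants in this paper are absolute. In particular they do not depend on $p$.

\begin{theorem}\label{thm:main}
There is a constant $C_0$ such that the following holds for every digraph $G$, every $p\ge1$ and every $1\le k\le n$. First,
\begin{equation}\tag{A}
\cP_{p,k}(G)=O\big(\sqrt{\lambda_k\log 2k}\big).
\end{equation}
Moreover, if $\lambda_\ell>C_0\lambda_k$ and $b=\log(2(\ell-k))$, then
\begin{align}
\cP_{p,k}(G)&=O\left(\frac{\lambda_k\sqrt b}{\sqrt{\lambda_\ell}}+b^{1/4}\sqrt{\lambda_k}\right),\tag{B}\\
\cP_{p,k}(G)&=O\left(\frac{p\,(\ell-k)\,\lambda_k}{\sqrt{\lambda_\ell}}\right).\tag{C}
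\end{align}
For $\lambda_k>0$, a randomized algorithm finds the labelings in expected time polynomial in $n$, $p$ and $\log(2/\lambda_k)$, given exact real arithmetic and eigendecompositions.
\end{theorem}

Bound (A) carries Li's theorem over to every period. Our main results are (B) and (C), which improve the bounds quoted above already for $p=1$. Since (A) covers small gaps, we get an inequality with no gap hypothesis: for all $\ell\ge k$ with $\lambda_\ell>0$,
\[
\cP_{p,k}(G)=O\left(\lambda_k\sqrt{\frac{\log2\ell}{\lambda_\ell}}+(\log2\ell)^{1/4}\sqrt{\lambda_k}\right).
\]
The next theorem gives lower bounds.

\begin{theorem}\label{thm:tight}
Let $k<\ell$.
\begin{enumerate}
\item Let $p\ge1$ and $\Gamma\ge1$, and suppose $s=\min\{\log k,\ \log(\ell-k)/\Gamma\}$ exceeds a suitable constant. Some digraph has $\lambda_\ell\ge\Gamma\lambda_k>0$ and $\cP_{p,k}=\Omega(\sqrt{s\lambda_k})$.
\item Let $p\ge2$. Some digraph has $\lambda_\ell/\lambda_k=\Theta(p^2(\ell-k)^2)$ and $\cP_{p,k}=\Omega(p(\ell-k)\lambda_k/\sqrt{\lambda_\ell})$.
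\end{enumerate}
\end{theorem}

Thus for large $k$ and $C_0<\Gamma\le\sqrt b$, the worst value of $\cP_{p,k}/\sqrt{\lambda_k}$ over digraphs with $\lambda_\ell\ge\Gamma\lambda_k$ is
\[
\Theta\Big(\sqrt{\min\{\log k,\ b/\Gamma\}}\Big).
\]
The factor $p(\ell-k)$ in (C) is also optimal. Some gap hypothesis is needed in (B) and (C), since otherwise $\ell=k+1$ would contradict item 1. For gaps much larger than $\sqrt b$, we do not determine whether the exponent $1/4$ in (B) is optimal.

The algorithm collects disjoint vertex sets one at a time, and keeps the subspace $W$ of the first $k$ eigenvectors that these sets do not yet account for. We take from Li \cite{Li} the use of minimum cuts at a fixed threshold, of a shrinking subspace, and of truncated counts of local eigenvalues. Two further ingredients bring in $\lambda_\ell$.

The first is a set of added edges, given by random walks of length about $1/\lambda_\ell$. A set that is sparse for these edges as well uses up eigenvalues below $\lambda_\ell$. Only $O(\ell-k+\dim W)$ of them remain, which is why the bounds depend on $\ell-k$.

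The second is a tensor power argument. The $j$-th tensor power of the embedding has Rayleigh quotient $O(j\lambda_k)$, so for $j\ll\lambda_\ell/\lambda_k$ it lies near a space of small dimension. We show that if all small sets expanded, this dimension would be exponentially large in $j$.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the added edges and the embedding. Section~\ref{sec:stable} treats stable sets. The algorithm is in Section~\ref{sec:algo} and its analysis in Section~\ref{sec:analysis}. Section~\ref{sec:tight} proves Theorem~\ref{thm:tight}. Appendix~\ref{sec:round} contains the rounding arguments.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for Euclidean norms and $\|x\|^2=\sum_vd_v|x_v|^2$ for functions on $V$. Orthogonality of functions and eigenvalues of quadratic forms refer to this norm. The form
\[
\cE_G(x)=\sum_{u\to v}w(u,v)|x_u-zx_v|^2=\ip{x}{Lx}
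\]
has eigenvalues $\lambda_1,\dots,\lambda_n$. Let $E_k$ be the span of its first $k$ eigenvectors. Forms are extended to vector-valued functions by summing over coordinates.

The dimension of $\ker L$ is the number of weakly connected components that carry a labeling of ratio $0$. So Theorem~\ref{thm:main} is immediate if $\lambda_k=0$, and we assume $\lambda_k>0$. Put
\[
\lambda=\lambda_k,\quad\Lambda=\lambda_\ell,\quad\Gamma=\Lambda/\lambda,\quad g=\ell-k,\quad\Lambda'=10^{-6}\Lambda,\quad B=300,\quad h=200B,
\]
where $\ell=k$ for bound (A). The constant $C_0$ is chosen last, and no other constant depends on it.

\subsection*{The augmented graph}

Consider the random walk that crosses an incident edge, in either direction, with probability proportional to its weight. Before each step, stop it with probability $\Lambda/(1+\Lambda)$. Let $K^a_{uv}$ be the probability that the walk from $u$ stops at $v$ and that its number of forward steps minus backward steps is $a\bmod p$. Then $\sum_az^aK^a=\Lambda(\Lambda+L)^{-1}$ and $d_uK^a_{uv}=d_vK^{-a}_{vu}$.

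In the \emph{augmented graph}, each edge $e=(u,v)$ has a weight $w_e$, a phase $s_e$ and a scale $\alpha_e$. The edges of $G$ keep their weights and get phase $z$ and scale $1$. For each triple $(u,v,a)$ we add a \emph{long edge} of weight $d_uK^a_{uv}/2$, phase $z^a$ and scale $\sqrt\Lambda$. Define
\begin{align*}
\cD(x)&=\sum_{e\text{ long}}w_e|x_u-s_ex_v|^2=\ip{x}{L(\Lambda+L)^{-1}x},\\
\cE(x)&=\sum_e\alpha_e^2w_e|x_u-s_ex_v|^2=\cE_G(x)+\Lambda\cD(x)\le2\cE_G(x).
\end{align*}
Note that the $\ell$-th eigenvalue of $\cD$ is $1/2$. Let $\cE_S$ be the form on $\C^S$ given by the terms of $\cE$ with both endpoints in $S$. For $U_0\subseteq V$, let
\[
\cQ_{U_0}(x)=\cE(x)+\Lambda\|1_{U_0}x\|^2 .
\]
Each of these forms $\cQ$ satisfies $\cQ(\sum_ix_i)\le2\sum_i\cQ(x_i)$ for disjointly supported $x_i$.

Let $\partial(S,T)$ be the sum of $\alpha_ew_e$ over edges between $S$ and $T$, in either direction, and let $\partial S=\partial(S,V\setminus S)$. The total weight at $v$ is $2d_v$. Hence Cauchy--Schwarz gives, for nonnegative $(a_e)$ and $(\beta_v)$,
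\begin{equation}\label{eq:cs}
\sum_e\alpha_ew_ea_e(\beta_u+\beta_v)\le2\Big(\sum_e\alpha_e^2w_ea_e^2\Big)^{1/2}\|\beta\|.
\end{equation}
For nonzero vectors, with $\hat\zeta=\zeta/|\zeta|$, we often use the identity
\begin{equation}\label{eq:polar}
|\zeta-\zeta'|^2=(|\zeta|-|\zeta'|)^2+|\zeta||\zeta'|\,|\hat\zeta-\hat\zeta'|^2.
\end{equation}

\subsection*{Spectral embedding}

An orthonormal basis of an $m$-dimensional space $W\subseteq\C^V$ gives a map $F:V\to\C^m$ with $\sum_vd_vF_vF_v^*=I$. Put $\rho_v=|F_v|^2$, and call $\mu_v=d_v\rho_v$ the \emph{mass} of $v$. The total mass is $m$. Since $\rho_v=\max\{|x_v|^2:x\in W,\|x\|=1\}$, masses can only decrease when $W$ shrinks.

On $V_+=\{v:\rho_v>0\}$ define $\xi_v=\hat F_v\hat F_v^*$. This is a unit vector in the real Euclidean space of Hermitian matrices, and $\ip{\xi_u}{\xi_v}=|\ip{\hat F_u}{\hat F_v}|^2$. Let $w_e^*=w_e\min(\rho_u,\rho_v)$, and define $\partial^*$ like $\partial$ with $w^*$ in place of $w$. Inequality \eqref{eq:cs} also holds with $(w^*,\mu)$ in place of $(w,d)$.

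\begin{proposition}\label{prop:emb}
\hfill
\begin{enumerate}
\item $\sum_v\mu_v\ip{\xi_u}{\xi_v}=1$ for $u\in V_+$. In particular $\{v:|\xi_u-\xi_v|\le1\}$ has mass at most $2$.
\item $\sum_v\mu_v\ip{a}{\xi_v}^2\le|a|^2$ for every Hermitian $a$.
\item $w_e^*|\xi_u-\xi_v|^2\le2w_e|F_u-s_eF_v|^2$. So if $W\subseteq E_k$, then $\sum_e\alpha_e^2w_e^*|\xi_u-\xi_v|^2\le4\lambda m$.
\item Let $\chi_i:V_+\to[0,1]$ have disjoint supports, with $|\chi_i(u)-\chi_i(v)|\le\delta_{uv}$. Then
\[
\sum_iw_e|\chi_i(u)F_u-s_e\chi_i(v)F_v|^2\le2w_e|F_u-s_eF_v|^2+4w_e^*\delta_{uv}^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Items 1 and 2 follow from $\sum_v\mu_v\xi_v=I$ and $\ip{a}{\xi_v}^2\le|a\hat F_v|^2$. For item 3, let $\zeta=\ip{\hat F_u}{s_e\hat F_v}$. Then $|\xi_u-\xi_v|^2=2(1-|\zeta|^2)\le4(1-\operatorname{Re}\zeta)=2|\hat F_u-s_e\hat F_v|^2$, and we apply \eqref{eq:polar}. For item 4, assume $\rho_v\le\rho_u$ and write the difference as $\chi_i(u)(F_u-s_eF_v)+(\chi_i(u)-\chi_i(v))s_eF_v$. At most one $\chi_i$ is nonzero at each endpoint.
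\end{proof}

\begin{fact}[{\cite{CCGGP}; a proof is also in \cite{Li}}]\label{fact:balls}
Given finitely many points in $\R^r$, one can sample in expected polynomial time a partition into parts of diameter at most $1/4$ that separates any two points $x,x'$ with probability $O(\sqrt r\,|x-x'|)$.
\end{fact}

\section{Stable sets and their local spectra}\label{sec:stable}

Following \cite{Li}, where the notion is traced to work of Lau, call $S$ \emph{$\tau$-stable} if
\begin{equation}\label{eq:stable}
\partial(T,V\setminus S)\le\partial(T,S\setminus T)+\tau\vol T\qquad\text{for all }T\subseteq S.
\end{equation}
Summing \eqref{eq:stable} shows that a disjoint union of $\tau$-stable sets is $\tau$-stable.

\begin{lemma}\label{lem:cut}
Let $U$ be $\tau$-stable, and suppose that
\begin{equation}\label{eq:good}
\partial T+\tau\vol(T\cap U)<\tau\vol(T\setminus U).
\end{equation}
Then a minimizer $S$ of $\partial S-\tau\vol S$ over subsets of $T\setminus U$ is nonempty and $\tau$-stable.
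\end{lemma}

\begin{proof}
Stability of $U$ gives
\[
\partial(T\setminus U)\le\partial T-\partial(T\cap U,U\setminus T)+\partial(T\cap U,V\setminus U)\le\partial T+\tau\vol(T\cap U).
\]
So the minimum is negative and $S\ne\emptyset$. Comparing $S$ with $S\setminus T'$ gives \eqref{eq:stable} for $T'$.
\end{proof}

The minimizer is found by one minimum cut computation. The \emph{local eigenvalues} and \emph{local eigenvectors} of $S$ are those of $\cE_S$, with the original degrees in the norm. Let $\nu(S)$ count the local eigenvalues that are at most $400\lambda$, and $\nu^+(S)$ those that are at most $\Lambda'$. The long edges were added for the sake of the next lemma.

\begin{lemma}\label{lem:deflate}
Let $\cS_0$ be a family of disjoint $(10^{-3}\sqrt\Lambda)$-stable sets with union $U_0$. If $\cQ_{U_0}$ has $N$ eigenvalues that are at most $\Lambda/100$, then $N+\sum_{S\in\cS_0}\nu^+(S)<\ell$.
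\end{lemma}

\begin{proof}
Let $x$ be supported in $S\in\cS_0$, with $\cE_S(x)\le\Lambda'\|x\|^2$. Integrating \eqref{eq:stable} over the sets $\{|x|^2>t\}$ and using \eqref{eq:cs},
\[
\sum_{v\in S}\partial(\{v\},V\setminus S)|x_v|^2\le\big(2\sqrt{\Lambda'}+10^{-3}\sqrt\Lambda\big)\|x\|^2=3\cdot10^{-3}\sqrt\Lambda\,\|x\|^2.
\]
Long edges have scale $\sqrt\Lambda$, so $\cD(x)\le(10^{-6}+3\cdot10^{-3})\|x\|^2$. Let $Z$ be the span of all the local eigenvectors counted by $\sum_S\nu^+(S)$, extended by zero. As the sets are disjoint, $\cD(x)\le\|x\|^2/100$ on $Z$.

Let $X$ be the span of the first $N$ eigenvectors of $\cQ_{U_0}$. For $x'\in X$, both $\cD(x')$ and $\|1_{U_0}x'\|^2$ are at most $\|x'\|^2/100$. Thus for $x\in Z$ we have $|\ip{x}{x'}|\le\|x\|\|x'\|/10$, and
\[
\|x+x'\|^2\ge0.9\big(\|x\|^2+\|x'\|^2\big),\qquad\cD(x+x')\le0.02\big(\|x\|^2+\|x'\|^2\big).
\]
The sum $Z+X$ is therefore direct, and the Rayleigh quotient of $\cD$ on it is below $1/2$. By Courant--Fischer its dimension is less than $\ell$.
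\end{proof}

\section{A spectral algorithm for finding $k$ nearly-periodic components}\label{sec:algo}

The last stage of the algorithm uses the following lemma, proved in Appendix~\ref{sec:round}.

\begin{lemma}\label{lem:round}
In a $\tau$-stable set $S$ one can find, in polynomial time, $\min\{\nu(S),h\}$ disjointly supported labelings, each of ratio at most
\[
\tau+O\Big(\min\big\{\sqrt\lambda,\ p\,(\nu^+(S)+1)\,\lambda/\sqrt\Lambda\big\}\Big).
\]
\end{lemma}

Call $S$ \emph{light} if $\nu(S)<h$, and \emph{heavy} otherwise. Given a set $U$ and a subspace $W$ with mass $\mu$, call $T$ \emph{$\tau$-good} if $\mu(T)\le B$ and \eqref{eq:good} holds.

\begin{algorithm}\label{algo}
Start with $\cS=\emptyset$. While $\sum_{S\in\cS}\min\{\nu(S),h\}<k$, perform a round:
\begin{enumerate}
\item \textbf{Embedding.} Let $U$ be the union of $\cS$. Let $W$ consist of the vectors of $E_k$ orthogonal to all local eigenvectors of light sets with eigenvalue at most $400\lambda$. Put $m=\dim W$.
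\item \textbf{Search.} Find a $\tau$-good set $T$ by Lemma~\ref{lem:key} below.
\item \textbf{Minimum cut.} Add to $\cS$ the stable subset of $T\setminus U$ given by Lemma~\ref{lem:cut}.
\end{enumerate}
Finally, apply Lemma~\ref{lem:round} to every $S\in\cS$ and output $k$ of the labelings.
\end{algorithm}

For suitable constants $C_1\ll C_2$, the threshold $\tau$ for the three bounds is
\[
\text{(A): }C_1\sqrt{\lambda\log2k},\qquad
\text{(B): }\begin{cases}C_1\sqrt\lambda&\text{if }m\ge g,\\ C_2\sqrt{\lambda(b/\Gamma+\sqrt b)}&\text{if }m<g,\end{cases}\qquad
\text{(C): }\frac{C_1g\lambda}{\sqrt\Lambda}.
\]
The space $W$ only shrinks, so $\tau$ never decreases and all sets in $\cS$ stay $\tau$-stable.

\section{Analysis of Algorithm~\ref{algo}}\label{sec:analysis}

Call $W$ \emph{$N$-isolated} if, for some $U_0$, the form $\cQ=\cQ_{U_0}$ satisfies $\cQ(x)\le10^7\lambda\|x\|^2$ on $W$ and has at most $N$ eigenvalues in $[0,\Lambda/100]$. This property passes to subspaces. Put $c_0=10^{-14}$.

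\begin{lemma}\label{lem:key}
There is a constant $C$ with the following property. Let $W\subseteq E_k$ have dimension $m\ge1$, and let $\mu(U)\le m/100$. A $\tau$-good set can be found in expected polynomial time in each of these cases.
\begin{enumerate}
\item $\tau\ge C\sqrt{\lambda\log2m}$.
\item $W$ is $\kappa m$-isolated with $\kappa\ge1$, and $\tau\ge C\sqrt{\lambda(j+(\log\kappa)/j)}$ for an integer $3\le j\le c_0\Gamma$.
\item $W$ is $h(g+m)$-isolated, $\Gamma>C_0$, and $\tau\ge Cg\lambda/\sqrt\Lambda$.
\end{enumerate}
\end{lemma}

We deduce the main theorem first.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At the start of a round,
\[
m\ge k-\sum_{S\text{ light}}\nu(S)>h\cdot\#\{\text{heavy sets}\}.
\]
In particular $m\ge1$. Each set had mass at most $B$ when it was added, and masses only decrease. So the heavy sets have total mass at most $Bm/h=m/200$. For $x\in W$,
\[
\sum_{S\text{ light}}\|1_Sx\|^2\le\sum_{S\text{ light}}\frac{\cE_S(x)}{400\lambda}\le\frac{\|x\|^2}{200}.
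\]
Summing over an orthonormal basis bounds the mass of the light sets by $m/200$. Hence $\mu(U)\le m/100$.

We claim that
\begin{equation}\label{eq:iso}
\text{if $\Gamma>C_0$ and all sets in $\cS$ are $(10^{-3}\sqrt\Lambda)$-stable, then $W$ is $h(g+m)$-isolated.}
\end{equation}
Here $400\lambda\le\Lambda'$, so $\nu\le\nu^+$. Call a light set \emph{pure} if $\nu^+(S)=\nu(S)$. Lemma~\ref{lem:deflate} gives $\sum_S\nu^+(S)<\ell$, while $\sum_{\text{light}}\nu(S)\ge k-m$. So fewer than $g+m$ light sets are impure, and
\[
\sum_{S\text{ pure}}\nu^+(S)\ge k-m-(h-1)(g+m)=\ell-h(g+m).
\]
Let $U_0$ be the union of the pure sets. Applied to the pure sets, Lemma~\ref{lem:deflate} gives the required eigenvalue count for $\cQ_{U_0}$. A vector $x\in W$ is orthogonal to every local eigenvector of a pure set with eigenvalue at most $\Lambda'$. Hence $\|1_{U_0}x\|^2\le\cE(x)/\Lambda'$, and $\cQ_{U_0}(x)\le10^7\lambda\|x\|^2$. This proves \eqref{eq:iso}.

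Each round enlarges $U$, so there are at most $n$ rounds. It remains to check that the search succeeds and to bound the ratios.

For (A), use item 1 of Lemma~\ref{lem:key}. By Lemma~\ref{lem:round} the ratios are at most $\tau+O(\sqrt\lambda)$.

For (B), choose $C_0$ so that $C_1\sqrt\lambda\le10^{-3}\sqrt\Lambda$ and $c_0\Gamma\ge3$. While $m\ge g$, the space $W$ is $2hm$-isolated by \eqref{eq:iso}, and item 2 applies with $\kappa=2h$ and $j=3$. Claim \eqref{eq:iso} still applies at the start of the first round with $m<g$. So $W$ is $2hg$-isolated in that round and, since it shrinks, in all later rounds. We then use item 2 with
\[
\kappa=2hg,\qquad j=\max\big\{3,\lfloor\min\{c_0\Gamma,\sqrt b\}\rfloor\big\},
\]
for which $j+(\log\kappa)/j=O(b/\Gamma+\sqrt b)$. Again the ratios are at most $\tau+O(\sqrt\lambda)$.

For (C), if $\Gamma<10^3C_1g$ then (B) already implies (C). Otherwise $\tau\le10^{-3}\sqrt\Lambda$, so \eqref{eq:iso} and item 3 apply in every round. At the end, $\sum_S\min\{\nu(S),h\}\ge k$, and $\sum_S\nu^+(S)<\ell$ by Lemma~\ref{lem:deflate}. Hence $\nu^+(S)<g+h$ for every $S$, and Lemma~\ref{lem:round} gives ratios $O(pg\lambda/\sqrt\Lambda)$.
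\end{proof}

We now prove Lemma~\ref{lem:key}.

\subsection{Tensor powers of an isolated embedding}

\begin{lemma}\label{lem:tensor}
Let $W$ be $N$-isolated and $1\le j\le c_0\Gamma$. There is an orthogonal projection $\Pi$ of rank at most $N$ such that
\[
\big|\Pi(\hat F_v\otimes\xi_v^{\otimes j})\big|\ge0.99
\]
for all $v$ outside a set of mass $m/100$. We call these vertices \emph{typical}. Moreover, for all vectors $\Psi_v$ in this tensor space and all $R'\subseteq V_+$,
\begin{equation}\label{eq:rank}
\sum_{u,v\in R'}\mu_u\mu_v|\ip{\Psi_u}{\Psi_v}|^2\ge\frac1N\Big(\sum_{v\in R'}\mu_v|\Pi\Psi_v|^2\Big)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_v=F_v\otimes\xi_v^{\otimes j}$, with $\Phi_v=0$ off $V_+$. For $\zeta=\ip{\hat F_u}{s_e\hat F_v}$ we have $\ip{\hat\Phi_u}{s_e\hat\Phi_v}=\zeta|\zeta|^{2j}$, and
\[
1-|\zeta|^{2j}\operatorname{Re}\zeta\le(1-\operatorname{Re}\zeta)+(1-|\zeta|^{2j})\le(2j+1)(1-\operatorname{Re}\zeta).
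\]
By \eqref{eq:polar}, $\cQ(\Phi)\le3j\,\cQ(F)\le3\cdot10^7j\lambda m$. Project each coordinate of $\Phi$ onto the eigenvectors of $\cQ$ with eigenvalue at most $\Lambda/100$. The result $\Phi'$ takes its values in a subspace of dimension at most $N$, and
\[
\|\Phi-\Phi'\|^2\le3\cdot10^9jm/\Gamma\le10^{-4}m.
\]
Let $\Pi$ project onto that subspace. By Markov's inequality, $|\hat\Phi_v-\Pi\hat\Phi_v|\le1/10$ outside mass $m/100$. Finally, \eqref{eq:rank} is the inequality $(\tr\Pi\Sigma)^2\le N\tr\Sigma^2$ for $\Sigma=\sum_{v\in R'}\mu_v\Psi_v\Psi_v^*$.
\end{proof}

\subsection{Small sparse sets}

This is the main step. It begins by showing that expansion of small sets bounds higher norms of low-frequency functions, a principle due to Barak et al.\ \cite{BBHKSZ}. We use it at all frequency scales at once. Put $\mu_0=\sqrt\lambda/(200n)$.

\begin{lemma}\label{lem:small}
There is a constant $C_3\ge2$ such that the following holds under the hypotheses of item 2 of Lemma~\ref{lem:key}, with $\Theta=C_3\kappa^{2/j}$. Let $R\subseteq\{v:\mu_v\ge\mu_0\}$ have mass at least $m/10$. Then one can find a nonempty $X\subseteq R$ with
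\begin{equation}\label{eq:small}
\mu(X)\le\Theta,\qquad\partial^*(X,R\setminus X)\le800\sqrt{j\lambda}\,\mu(X).
\end{equation}
\end{lemma}

\begin{proof}
Write $\|\cdot\|_q$ for the norm of $L^q(R,\mu)$. Let $H$ be the operator on $L^2(R,\mu)$ with form
\[
\cH(f)=\sum_{e\text{ inside }R}\alpha_e^2w_e^*(f_u-f_v)^2.
\]
For $i\ge0$, let $Y^i$ be the coordinatewise projection of $\xi|_R$ onto the eigenvectors of $H$ with eigenvalue at most $2^i\lambda$. For $u\in R$ put $f_{i,u}(v)=\ip{Y_u^i}{Y_v^i}$. This is the same projection of $v\mapsto\ip{Y_u^i}{\xi_v}$, so $\|f_{i,u}\|_2\le|Y_u^i|$ by Proposition~\ref{prop:emb}.

Put $J=10^4j$. We test all superlevel sets of $|H^tf_{i,u}|$ for $u\in R$, $2^i\le J$ and $0\le t\le\lceil\log_2(\Theta/\mu_0)\rceil$. Suppose that no nonempty one satisfies \eqref{eq:small}. We derive a contradiction.

\medskip\noindent\emph{Step 1: if $f=f_{i,u}$, $2^i\le J$ and $4\le q\le8J/2^i$, then}
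\begin{equation}\label{eq:hyper}
\|f\|_q\le2\Theta^{-1/4}\|f\|_2.
\end{equation}
Suppose not, and put $\theta=2^i\lambda$. As long as $\|Hf\|_q>2\theta\|f\|_q$, replace $f$ by $Hf$. Since $\|Hf\|_2\le\theta\|f\|_2$, each replacement at least doubles $\|f\|_q/\|f\|_2$, and this ratio never exceeds $\mu_0^{-1/2}$. So we reach a tested function $f$ that violates \eqref{eq:hyper} and has $\|Hf\|_q\le2\theta\|f\|_q$. Scale it so that $\|f\|_2=1$.

Cauchy--Schwarz applied to $\int_{a'}^a|t|^{q/2-1}dt$ gives the Stroock--Varopoulos inequality
\[
\big(|a|^{q/2}-|a'|^{q/2}\big)^2\le\tfrac q2(a-a')\big(a|a|^{q-2}-a'|a'|^{q-2}\big).
\]
Summing over edges and using H\"older's inequality,
\[
\cH(|f|^{q/2})\le\tfrac q2\ip{f|f|^{q-2}}{Hf}_\mu\le q\theta\|f\|_q^q\le8J\lambda\|f\|_q^q.
\]
Let $\psi=(|f|^{q/2}-\Theta^{-q/4})_+$. Its support $\{|f|>\Theta^{-1/2}\}$ has mass at most $\Theta$. Also
\[
\big\||f|^{q/2}-\psi\big\|_2^2\le\Theta^{-(q-2)/2}\le\Theta^{-q/4}\le2^{-q}\|f\|_q^q,
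\]
so $\|\psi\|_2^2\ge\|f\|_q^q/2$ and $\cH(\psi)\le16J\lambda\|\psi\|_2^2$. Integrating over the sets $\{\psi^2>t\}$ and using \eqref{eq:cs}, one of them is nonempty and has $\partial^*(X,R\setminus X)\le8\sqrt{J\lambda}\,\mu(X)$. It satisfies \eqref{eq:small}, which we excluded. This proves \eqref{eq:hyper}.

\medskip\noindent\emph{Step 2: expanding $\xi_v^{\otimes j}$ into products of small total frequency.}
By the spectral theorem and Proposition~\ref{prop:emb},
\[
\sum_{v\in R}\mu_v\sum_{i\ge0}2^i|\xi_v-Y_v^i|^2\le2\cH(\xi)/\lambda\le8m.
\]
Let $R'$ be the set of typical $v\in R$ for which the inner sum is at most $800$. Then $\mu(R')\ge0.08m$, and $|Y_v^i|\le30$ on $R'$.

Call $\mathbf i=(i_1,\dots,i_j)\in\Z_{\ge0}^j$ \emph{admissible} if $\sum_t2^{i_t}\le J$. There are at most $\binom Jj=2^{O(j)}$ admissible tuples, and lowering entries preserves admissibility. We claim that for $v\in R'$, the tensor $\xi_v^{\otimes j}$ is within distance $1/2$ of a combination
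\begin{equation}\label{eq:comb}
\sum_{\mathbf i\text{ admissible}}c_{\mathbf i}\,Y_v^{i_1}\otimes\dots\otimes Y_v^{i_j},\qquad\sum|c_{\mathbf i}|\le2^{O(j)}.
\end{equation}
The coefficients may depend on $v$.

To see this, adjoin new orthonormal directions $e_0,e_1,\dots$ and put $\tilde Y^i=Y_v^i+2^{-i}e_i$. Let $P_i$ project onto the span of $\tilde Y^0,\dots,\tilde Y^i$, with $P_{-1}=0$, and let $Z_i=(P_i-P_{i-1})\xi_v$. Since $\tilde Y^i\to\xi_v$, we have an orthogonal expansion $\xi_v=\sum_iZ_i$. Moreover $|Z_{i+1}|^2\le|\xi_v-\tilde Y^i|^2=|\xi_v-Y_v^i|^2+4^{-i}$, so
\[
\sum_i2^i|Z_i|^2\le1+1600+4.
\]
In the orthogonal expansion $\xi_v^{\otimes j}=\sum_{\mathbf i}Z_{i_1}\otimes\dots\otimes Z_{i_j}$, the squared norms form a product probability distribution. By Markov's inequality, the inadmissible terms have total squared norm at most $1605j/J<1/4$.

Discard those terms, and delete the new directions in every factor. The deletion is a contraction that fixes $\xi_v^{\otimes j}$. Write $Z_i=\sum_{i'\le i}a_{i'}\tilde Y^{i'}$. Its $e_{i'}$-coordinate shows that $|a_{i'}|\le2^{i'}$. So $Z_i$ becomes a combination of $Y_v^0,\dots,Y_v^i$ whose coefficients have absolute sum at most $2^{i+1}$. For admissible $\mathbf i$, the AM--GM inequality gives $\prod_t2^{i_t+1}\le(2J/j)^j$. This proves \eqref{eq:comb}.

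\medskip\noindent\emph{Step 3: comparing two estimates.}
By \eqref{eq:comb} and typicality, each $v\in R'$ has an admissible tuple for which
\[
\Psi_v=\hat F_v\otimes Y_v^{i_1}\otimes\dots\otimes Y_v^{i_j}
\]
satisfies $|\Pi\Psi_v|\ge2^{-O(j)}$. By pigeonhole, one tuple serves a $2^{-O(j)}$ fraction of the mass of $R'$. Fix it, and use it to define $\Psi_v$ for all $v\in R'$. Then \eqref{eq:rank} gives
\[
\sum_{u,v\in R'}\mu_u\mu_v|\ip{\Psi_u}{\Psi_v}|^2\ge2^{-O(j)}m/\kappa.
\]
For an upper bound, define $q_1,\dots,q_j$ by
\[
\frac2{q_t}=\frac{2^{i_t}}{4\sum_{t'}2^{i_{t'}}}+\frac3{4j}.
\]
Then $\sum_t2/q_t=1$ and $4\le q_t\le8J/2^{i_t}$. By H\"older's inequality and \eqref{eq:hyper}, the same sum is at most
\[
\sum_{u\in R'}\mu_u\sum_{v\in R}\mu_v\prod_tf_{i_t,u}(v)^2\le\sum_{u\in R'}\mu_u\prod_t\|f_{i_t,u}\|_{q_t}^2\le m\big(60\,\Theta^{-1/4}\big)^{2j}.
\]
Hence $\Theta=O(\kappa^{2/j})$, with a constant that does not depend on $C_3$. This is a contradiction when $C_3$ is large.
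\end{proof}

\subsection{Gaussian projection: items 1 and 2 of Lemma~\ref{lem:key}}\label{sec:gauss}

We first choose disjoint sets $X_i\subseteq V_+$, each of mass at most $\Theta$, with total mass at least $0.89m$.

For item 1, take the single set $V_+$ and $\Theta=2m$. It has $\partial^*V_+=0$.

For item 2, start from $R=\{v:\mu_v\ge\mu_0\}$ and remove sets given by Lemma~\ref{lem:small} until $\mu(R)<m/10$. The vertices with $\mu_v<\mu_0$ have total mass at most $\sqrt\lambda/200\le m/100$, and their edges contribute $O(\sqrt\lambda)$ to $\partial^*$. Every other edge leaving some $X_i$ is counted in \eqref{eq:small} when its first endpoint is removed. So $\sum_i\partial^*X_i=O(\sqrt{j\lambda}\,m)$.

Let $r=\lceil\log_2\Theta\rceil$, and let $M$ be a linear map into $\R^r$ with independent $N(0,1/r)$ entries. If $|\xi_u-\xi_v|>1$, the chi-squared lower tail bound gives
\[
\Pr\big[|M\xi_u-M\xi_v|\le1/4\big]\le(e/16)^{r/2}\le1/\Theta.
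\]
Together with item 1 of Proposition~\ref{prop:emb}, this shows that for $v\in X_i$ the set below has expected mass at most $3$. Hence
\begin{equation}\label{eq:cell}
\Pr\Big[\mu\{u\in X_i:|M\xi_u-M\xi_v|\le1/4\}>B\Big]\le1/100.
\end{equation}
Partition the points $M\xi_v$ by Fact~\ref{fact:balls}, intersect the parts with the $X_i$, and keep the resulting cells $P$ of mass at most $B$. Their expected total mass is at least $0.88m$. The partition separates $u$ and $v$ with probability $O(\sqrt r\,|\xi_u-\xi_v|)$. By \eqref{eq:cs} and Proposition~\ref{prop:emb},
\[
\mathbb E\sum_P\partial^*P\le\sum_i\partial^*X_i+O(\sqrt{r\lambda}\,m).
\]

Consider the sets $T_{P,t}=\{v\in P:\rho_v>t\}$. Checking each edge separately gives
\[
\sum_P\int_0^\infty\partial T_{P,t}\,dt\le\sum_e\alpha_ew_e|\rho_u-\rho_v|+\sum_P\partial^*P.
\]
The first term on the right is $O(\sqrt\lambda\,m)$ by \eqref{eq:cs}. So for large $C$ the expectation of the left side is at most $\tau m/10$, in both items. On the other hand,
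\[
\sum_P\int_0^\infty\big(\vol(T_{P,t}\setminus U)-\vol(T_{P,t}\cap U)\big)dt\ge\sum_P\mu(P)-2\mu(U).
\]
The random variable $\sum_P\int\big(\vol(T_{P,t}\setminus U)-\vol(T_{P,t}\cap U)-\partial T_{P,t}/\tau\big)dt$ is therefore at most $m$ and has mean at least $0.7m$. It is positive with probability at least $0.7$, and then some $T_{P,t}$ is $\tau$-good. We test all these sets and repeat on failure. \qed

\subsection{Smooth cutoffs: item 3 of Lemma~\ref{lem:key}}

Let $N=h(g+m)$, and let $\cQ$ witness that $W$ is $N$-isolated. Put $\beta=1$ if $m\ge g$, and $\beta=\log^32m$ otherwise. We construct disjoint cells $P\subseteq V_+$ of mass at most $B$, and cutoffs $\chi_P:V_+\to[0,1]$ supported in them, with
\begin{equation}\label{eq:cutoff}
\sum_P\|\chi_PF\|^2\ge m/2,\qquad\sum_P\cQ(\chi_PF)=O(\beta\lambda m).
\end{equation}
As in \cite{LOT}, we take $\chi_P=\min\{1,\dist(\cdot,V_+\setminus P)/\varepsilon\}$ for a suitable distance and width $\varepsilon$. Call $v$ \emph{padded} if $\chi_P(v)=1$ for some $P$. In each case below, \eqref{eq:cutoff} holds with constant probability, by Markov's inequality and items 3 and 4 of Proposition~\ref{prop:emb}.

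\medskip\noindent\emph{The case $m<g$.}
Use the distance $|M\xi_u-M\xi_v|$, with $M$ as above and $\Theta=2m$. Partition $\R^r$ by a randomly shifted grid of side $1/(4\sqrt r)$, discard cells of mass more than $B$, and set $\varepsilon=1/(800r^{3/2})$. A point lies within $\varepsilon$ of the boundary of its cube with probability at most $1/100$. With \eqref{eq:cell}, each vertex of $V_+$ is padded with probability at least $0.98$. Also $\varepsilon^{-2}=O(\beta)$.

\medskip\noindent\emph{The case $m\ge g$.}
Use the distance $|\xi_u-\xi_v|$. Call $v$ \emph{dense} if its ball of radius $1/20$ has mass at least $\gamma$. Apply Lemma~\ref{lem:tensor} with $\Psi_v=\hat F_v\otimes\xi_v^{\otimes j}$, and with $R'$ the set of typical vertices that are not dense. Since $N\le2hm$, item 1 of Proposition~\ref{prop:emb} gives
\[
\frac{(0.98\,\mu(R'))^2}{2hm}\le\sum_{u,v\in R'}\mu_u\mu_v\ip{\xi_u}{\xi_v}^{2j+1}\le m\big(\gamma+(1-1/800)^{2j}\big).
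\]
Choose constants $\gamma$ and $j$ that force $\mu(R')\le m/10$, and then $C_0\ge j/c_0$. The dense vertices have mass at least $0.89m$.

Take a maximal set of dense \emph{centers} at pairwise distance more than $1/10$. Balls of radius $1$ have mass at most $2$, so at most $2/\gamma$ centers lie within $0.9$ of any vertex. As in \cite{CKR}, choose a radius uniformly in $[1/4,1/2]$ and assign each vertex to the first center within that radius, if there is one. Every dense vertex is assigned, and cells have mass at most $2$. A dense vertex is padded unless its distance to some center is within $\varepsilon$ of the radius. This has probability at most $16\varepsilon/\gamma$, and we take $\varepsilon=\gamma/1600$.

\medskip
Now fix cells satisfying \eqref{eq:cutoff}. Let $N_P$ count the eigenvalues at most $\Lambda'$ of $\cQ$ restricted to vectors supported in $P$. On the span of all the corresponding eigenvectors, the Rayleigh quotient of $\cQ$ is at most $2\Lambda'$. Hence $\sum_PN_P\le N$, and $\sum_PN_P\|\chi_PF\|^2\le BN$.

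Choose a cell $P$ and a coordinate $x$ of $\chi_PF$ with probability proportional to $\|x\|^2$, and scale $x$ to norm $1$. Three applications of Markov's inequality give a choice with
\[
\cQ(x)=O(\beta\lambda),\qquad N_P=O(N/m),\qquad\|1_Ux\|^2\le0.08.
\]
Let $T_t=\{|x|>t\}$. These sets lie in $P$, so they have mass at most $B$. For the density $\omega$ of Lemma~\ref{lem:steps},
\[
\int\partial T_t\,\omega(t)\,dt=O\Big(\frac{\beta(g+m)}m\cdot\frac\lambda{\sqrt\Lambda}\Big)=O\Big(\frac{g\lambda}{\sqrt\Lambda}\Big),
\qquad
\int\big(\vol T_t-2\vol(T_t\cap U)\big)\omega(t)\,dt\ge\tfrac14-0.16.
\]
So some $T_t$ is $\tau$-good when $C$ is large. We find it by testing the superlevel sets of the moduli of all coordinates of all $\chi_PF$. \qed

\section{Lower bounds}\label{sec:tight}

Both examples use disjoint directed $p$-cycles to shift indices. Such a cycle has one zero eigenvalue, and its other eigenvalues are at least $1-\cos(2\pi/p)$. A labeling supported on a proper subset of it has ratio at least $1/p$. Also, any labeling has a restriction to one weakly connected component whose ratio is no larger. So among disjoint labelings of ratio less than $1/p$, each added cycle accounts for at most one.

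\begin{proof}[Proof of Theorem~\ref{thm:tight}]
\emph{Item 1.} Let $d=\lfloor e^{s/4}\rfloor$, let $T$ be a large multiple of $p$, and let $\beta=1/(T\sqrt s)$. For independent standard Gaussians $X,X'\in\R^d$, put $X_\theta=X\cos\theta+X'\sin\theta$. The Laplacian of the pair $(X_0,X_\beta)$ has one eigenvalue $1-\cos^i\beta$ for each monomial of degree $i$ in $d$ variables.

Partition $\R^d$ into finitely many cells of positive measure, at least $\ell$ of them, and put $w(u,v)=\Pr[X_0\in u,X_\beta\in v]$. The walk on cells is a compression of the Gaussian noise operator. So its eigenvalues $\eta_i$, in decreasing order, are nonnegative and at most the Gaussian ones. For a fine enough partition, $0<1-\eta_d\le0.55\beta^2$. There are at most $(d+1)^{2\Gamma}\le\ell-k$ monomials of degree less than $\lceil2\Gamma\rceil$. So for large $T$ we have $1-\eta_i\ge0.8\Gamma\beta^2$ whenever $i>\ell-k$.

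Form a digraph with edges $(u,a)\to(v,a+1)$ of weight $w(u,v)$, for $a\in\Z_p$, and add $k-d$ disjoint $p$-cycles. The eigenvalues of the main component are $1-\eta_i\cos(2\pi c/p)$ for $c\in\Z_p$. Those with $c\ne0$ stay bounded away from $0$ as $T\to\infty$. For large $T$ we therefore have $0<\lambda_k\le0.55\beta^2$ and $\lambda_\ell\ge\Gamma\lambda_k$.

It suffices to show that $\varepsilon=\cP_{p,k}$ is $\Omega(1/T)$, since $1/T=\beta\sqrt s$. We may assume $\varepsilon<1/p$. Then the main component contains $d$ disjoint labelings of ratio at most $\varepsilon$. One of them has a support $S$ whose layers $S_a\subseteq\R^d$ have measures $\delta_a$ with $\sum_a\delta_a\le p/d$. Equal weight enters and leaves $S$, and $\vol S=2\sum_a\delta_a$, so the weight leaving $S$ is at most $\varepsilon\sum_a\delta_a$. It follows that $\sum_a(\delta_a-\delta_{a+1})_+\le1/d$, and hence $\delta_a\le2/d$ for all $a$.

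Let $\theta=T\beta=1/\sqrt s$. Gaussian hypercontractivity \cite{Nel} gives
\[
\Pr[X_0\in S_a,\ X_\theta\in S_a]\le\delta_a^{2/(1+\cos\theta)}\le\delta_a^{1+\theta^2/4}\le e^{-1/20}\delta_a.
\]
We now use the rotation argument of Kindler and O'Donnell \cite{KO}. For uniform $a$, the sequence $(X_{t\beta},a+t)$, $0\le t\le T$, ends in its starting layer, and each of its steps is distributed as a random edge. A union bound over the steps gives $1-e^{-1/20}\le T\varepsilon$.

\medskip\noindent\emph{Item 2.} Take a directed cycle of large length $N\equiv1\pmod p$, and add $k-1$ disjoint $p$-cycles. The long cycle has eigenvalues $1-\cos(2\pi(a+1/p)/N)$ for $a\in\Z_N$. So $\lambda_k=\Theta((pN)^{-2})$ and $\lambda_\ell=\Theta((\ell-k)^2/N^2)$. Every labeling of the long cycle has an edge with $|y_u-zy_v|\ge1/p$. Hence $\cP_{p,k}\ge1/(2pN)$, which has the stated order.
\end{proof}

\appendix

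\section{Cheeger-type rounding with a spectral gap}\label{sec:round}

We use the rounding of Lange et al.\ \cite{LLPP}. Given a vector $x$ and an angle $\varphi$, set $\sigma_v=z^a$ if $\arg x_v\in[\varphi+2\pi a/p,\ \varphi+2\pi(a+1)/p)$. Given also a threshold $t$, let $T_t=\{|x|>t\}$ and $y=\sigma1_{T_t}$. Up to a common factor, there are $O(n^2)$ such labelings. Define
\[
\fr(y)=\sum_{u\to v,\ u,v\in T_t}w(u,v)|\sigma_u-z\sigma_v|,\qquad
\fr_x(\sigma)=\sum_{u\to v}w(u,v)\min(|x_u|,|x_v|)^2|\sigma_u-z\sigma_v|.
\]
For an edge $u\to v$ inside $\supp x$, let $\vartheta\in[0,\pi]$ be the angle between $x_u$ and $zx_v$. Then $|\sigma_u-z\sigma_v|$ is at most $2\pi/p$ times the number of sector boundaries on the arc between them. By \eqref{eq:polar},
\begin{equation}\label{eq:angle}
\min(|x_u|,|x_v|)\,\vartheta\le\tfrac\pi2|x_u-zx_v|.
\end{equation}
The next lemma applies the step-function method of \cite{KLLOT} to both the modulus and the argument of $x$.

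\begin{lemma}\label{lem:steps}
Let $\cQ=\cE_S$, or let $S=V$ and $\cQ=\cQ_{U_0}$. Let $x$ be a unit vector supported in $S$ with $\cQ(x)\le\theta$, where $\theta>0$. Suppose that $\cQ$, restricted to vectors supported in $\supp x$, has fewer than $N$ eigenvalues in $[0,\Lambda']$. Then there are a density $\omega$ with $a^2/4\le\int_0^a\omega\le a^2$ for all $a\ge0$, and an angle $\varphi$, such that
\[
\int_0^\infty\partial(T_t,S\setminus T_t)\,\omega(t)\,dt=O\big(N\theta/\sqrt\Lambda\big),\qquad\fr_x(\sigma)=O\big(pN\theta/\sqrt\Lambda\big).
\]
\end{lemma}

\begin{proof}
For an interval $[t,t']$, possibly with $t'=\infty$, let $\psi(a)=\min(a-t,t'-a)_+$. The \emph{radial piece} of $x$ for this interval is $\psi(|x|)x/|x|$. If $[t,t']\subseteq[0,2\pi/p]$, extend $\psi$ with period $2\pi/p$ and call $\psi(\arg x)x$ the \emph{angular piece}. Each piece is obtained by applying to $x$ a map $\C\to\C$ that fixes $0$, commutes with multiplication by $z$, and is $5$-Lipschitz, by \eqref{eq:polar} and \eqref{eq:angle}. All edge phases are powers of $z$. So pieces of one kind for nonoverlapping intervals have disjoint supports, and their $\cQ$-values sum to at most $50\theta$.

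For each kind, cut the range from left to right into intervals whose pieces have squared norm $\delta=100\theta/(N\Lambda')$, with a last piece of squared norm at most $\delta$. Suppose there were $2N$ pieces of squared norm $\delta$. Then $N$ of them would have $\cQ$-value at most $50\theta/N$, and the Rayleigh quotient on their span would be at most $\Lambda'$. This contradicts the hypothesis. So there are at most $2N$ intervals of each kind. Let $\cT$ be the set of finite radial endpoints, and $\cT'$ the periodic set of angular endpoints. Then
\begin{equation}\label{eq:steps}
\|\dist(|x|,\cT)\|^2=O(\theta/\Lambda),\qquad\|x\dist(\arg x,\cT')\|^2=O(\theta/\Lambda).
\end{equation}

Put $\omega(t)=\min\{2t,\ 16N\dist(t,\cT)\}$. On $[0,a]$ it equals $2t$ outside a set of length at most $a/2$, which gives the bounds on its integral. An edge whose endpoints have moduli $a$ and $a'$ is cut on a set of thresholds of $\omega$-measure at most
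\[
16N|a-a'|\big(\dist(a,\cT)+|a-a'|\big).
\]
Sum this with weights $\alpha_ew_e$ over the edges inside $S$. Using \eqref{eq:cs}, \eqref{eq:steps} and $\alpha_e\ge\sqrt{\Lambda/2}$, we obtain the first bound.

Choose $\varphi\in[0,2\pi/p)$ with density proportional to $\dist(\varphi,\cT')$. The normalizing integral is at least $(2\pi/p)^2/(8N)$. Hence
\[
\mathbb E|\sigma_u-z\sigma_v|\le O(pN)\,\vartheta\big(\dist(\arg x_u,\cT')+\vartheta\big).
\]
By \eqref{eq:angle}, \eqref{eq:cs} and \eqref{eq:steps}, $\mathbb E\fr_x(\sigma)=O(pN)(\theta/\sqrt\Lambda+\theta)$. Since $\Lambda\le2$, this is the second bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $r=\min\{\nu(S),h\}$, and assume $r\ge1$. We first find $r$ disjointly supported unit vectors $x$ in $S$ with $\cE_S(x)=O(\lambda)$. This is the localization of \cite{LOT,LLPP} for a bounded number of eigenvectors, and we include an algorithmic proof.

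Let $F,\mu,\xi$ be the embedding given by the first $r$ local eigenvectors. Given centers $v_1,\dots,v_{i-1}$ with $i\le r$, choose a unit vector $a\in\C^r$ orthogonal to $F_{v_1},\dots,F_{v_{i-1}}$. Since $\sum_v\mu_v|\ip{a}{\hat F_v}|^2=1$ and the total mass is $r$, the vertices with $|\ip{a}{\hat F_v}|^2\ge1/(2r)$ have mass at least $1/2$. In the distance $|\xi_u-\xi_v|$, they are at least $\varepsilon=1/\sqrt r$ from all earlier centers. The unit sphere of $\R^{r^2}$ is covered by $O(1)$ sets of diameter $\varepsilon/4$, because $r\le h$. So one of these vertices has mass $\Omega(1)$ within distance $\varepsilon/4$, and we take it as $v_i$.

The cutoffs $\chi_i(v)=(1-2|\xi_v-\xi_{v_i}|/\varepsilon)_+$ have disjoint supports and satisfy $\|\chi_iF\|^2=\Omega(1)$. Proposition~\ref{prop:emb} gives $\cE_S(\chi_iF)=O(\lambda)$. Normalizing the best coordinate of each $\chi_iF$ gives the vectors $x$.

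For each $x$, output the labeling $y=\sigma1_{T_t}$ that minimizes
\[
\frac{\partial(T_t,S\setminus T_t)+\fr(y)}{\vol T_t}.
\]
We bound this minimum in two ways. First, integrate against $2t\,dt$ with $\varphi$ uniform, so that $\mathbb E|\sigma_u-z\sigma_v|\le\vartheta$. The denominator integrates to $1$, and the numerator to $O(\sqrt\lambda)$ by \eqref{eq:cs} and \eqref{eq:angle}. Second, use the density and angle of Lemma~\ref{lem:steps} with $N=\nu^+(S)+1$. The denominator integrates to at least $1/4$, and the numerator to $O(pN\lambda/\sqrt\Lambda)$.

Finally, stability gives $\partial T_t\le2\partial(T_t,S\setminus T_t)+\tau\vol T_t$. The lemma follows because $\cP_p(y)\le(\partial T_t+\fr(y))/\vol T_t$.
\end{proof}

\end{document}
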